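\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Stabilizing gains for the $p$-system at a junction]{The exact range of feedback gains and the optimal decay rate for entropy solutions of the $p$-system at a junction}
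\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gas networks, hyperbolic conservation laws, boundary feedback, entropy solutions, BV stabilization, optimal decay rate.}
\subjclass[2020]{35L65, 35L50, 93D15.}

\begin{abstract}
We study the $p$-system on a star-shaped network with a proportional feedback at the free end of each pipe. Coclite, De Nitti, Garavello and Marcellini proved that sufficiently small nonnegative gains stabilize a subsonic equilibrium exponentially in BV. We determine all the nonnegative gains that do so, and the best decay rate for each of them. Both are given by the entrywise absolute value of an explicit reflection matrix, and the range of gains can be strictly smaller than for the linearized system. Sufficiency follows from front tracking, which also yields exponential contraction in $L^1$. For necessity we show that a generic small solution separates the arrival times of all reflected waves, so that they cannot cancel.
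\end{abstract}

\maketitle

\section{Introduction}

Our goal is to decide which boundary feedbacks stabilize a gas flow through a junction when shocks are allowed, and how fast. The network consists of $N\ge2$ pipes, each identified with $(0,1)$ and joined at $x=0$. The $\ell$-th pipe has cross-section $\|\nu_\ell\|>0$, and its density and momentum $u_\ell=(\rho_\ell,q_\ell)$ obey
\begin{equation}\label{eq:p}
\partial_t\rho_\ell+\partial_xq_\ell=0,\qquad
\partial_tq_\ell+\partial_xP(u_\ell)=0,\qquad
P(\rho,q)=\frac{q^2}{\rho}+p(\rho).
\end{equation}
We take the pressure $p$ to be smooth, with $p'>0$ and $p''\ge0$. At $x=0$ we impose the coupling of Colombo and Garavello \cite{CG06,CG08},
\begin{equation}\label{eq:junction}
\sum_\ell\|\nu_\ell\|q_\ell=0,\qquad P(u_1)=\dots=P(u_N),\qquad \sum_\ell\|\nu_\ell\|F(u_\ell)\le0,
\end{equation}
where $F$ is the energy flux. Given an equilibrium $\bar u$ and gains $k=(k_1,\dots,k_N)$, the feedback at $x=1$ is written in terms of the Riemann invariants $v_1,v_2$ as
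\begin{equation}\label{eq:feedback}
v_2(u_\ell)-v_2(\bar u_\ell)=k_\ell\big(v_1(u_\ell)-v_1(\bar u_\ell)\big).
\end{equation}

This problem was posed by Coclite, De Nitti, Garavello and Marcellini \cite{CDGM}. They obtain a semigroup of entropy solutions that decay exponentially in BV when $k\in[0,\bar k]^N$, for a small constant $\bar k$ and an unspecified rate.

We replace the smallness assumption by a necessary and sufficient condition. There is an explicit number $\mu_*(k)$ such that, for every $k\in[0,+\infty)^N$ and $\mu>0$, the BV estimate holds at rate $\mu$ if and only if $\mu\le\mu_*(k)$. No equilibrium considered in \cite{CDGM} and no nonnegative gain is excluded. For $N\ge3$ equal pipes, equal gains and a slow flow, the threshold is close to $N/(3N-4)$. The linearized system remains stable up to gains close to $1$.

The sufficient condition has a familiar form: $\spr|K|<1$, where $K$ is the linearized reflection matrix and $\spr$ is the spectral radius. It is the classical criterion for $C^1$ solutions \cite{Li}. Coron, Ervedoza, Ghoshal, Glass and Perrollaz \cite{CEGGP} proved that it gives BV stability for $2\times2$ systems with positive speeds on an interval. For scalar laws coupled through the boundary, see Dus \cite{Dus} and the global $L^1$ and $L^\infty$ results of Bastin, Coron and Hayat \cite{BCH}. Our proof of sufficiency uses the weighted Glimm functional of \cite{CEGGP,CDGM}, with Perron weights, and the functional of Bressan, Liu and Yang \cite{BLY}.

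The main new point is necessity. It is not visible on the linearization, because $K$ has entries of both signs and waves that return to the junction together can cancel. Indeed, a weaker condition suffices in $H^2$ \cite{CBA}. The closest earlier result is that of Coron and Nguyen \cite{CN}. They construct diagonal systems, with $\spr|K|$ arbitrarily close to $1$, that are stable in $H^2$ but not in $C^1$. From them we take the idea of using a small solution to make the arrival times of different reflected waves distinct. Their construction relies on a specially chosen system whose boundary matrix involves algebraically independent numbers. Here the system and the gains are given, and the separation must hold on a set of positive measure in order to affect the total variation. We obtain it by a transversality argument on the graph of reflections.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:main} states the results. The semigroup is constructed in Section \ref{sec:upper}, and the lower bound is proved in Section \ref{sec:lower}. Section \ref{sec:end} combines the two.

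\section{Basic definitions}\label{sec:def}

\subsection{Quantities of interest}
With $c=\sqrt{p'}$, the characteristic speeds and the Riemann invariants are
\[
\lambda_1=\frac q\rho-c,\qquad \lambda_2=\frac q\rho+c,\qquad
v_1=\frac q\rho+\int_1^\rho\frac{c(z)}z\dd z,\qquad v_2=\frac q\rho-\int_1^\rho\frac{c(z)}z\dd z .
\]
The energy and its flux are $E=\frac{q^2}{2\rho}+\rho\int_1^\rho p(z)z^{-2}\dd z$ and $F=\frac q\rho(E+p)$.

As in \cite{CDGM}, we fix constant states $\bar u=(\bar u_1,\dots,\bar u_N)$ that are subsonic, $\lambda_1(\bar u_\ell)<0<\lambda_2(\bar u_\ell)$, and satisfy \eqref{eq:junction} with strict inequality. The inequality in \eqref{eq:junction} then holds automatically near $\bar u$. A bar denotes evaluation at $\bar u$. We put
\[
\alpha=\frac1{\lambda_2},\qquad \beta=-\frac1{\lambda_1},\qquad \tau_\ell=\bar\alpha_\ell+\bar\beta_\ell,
\]
so that $\tau_\ell$ is the duration of a round trip in pipe $\ell$. We use the coordinates $U=(r,s)$ given by
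\[
r_\ell=D_\ell\big(v_1(u_\ell)-v_1(\bar u_\ell)\big),\qquad s_\ell=D_\ell\big(v_2(u_\ell)-v_2(\bar u_\ell)\big),\qquad D_\ell=\frac{\bar\rho_\ell\bar\lambda_{2,\ell}^2}{2\bar c_\ell}.
\]
In each pipe, smooth solutions satisfy
\begin{equation}\label{eq:diag}
r_x+\alpha\,r_t=0,\qquad s_x-\beta\,s_t=0 .
\end{equation}
Moreover
\begin{equation}\label{eq:chi}
\partial_r\lambda_2=\partial_s\lambda_1=\chi_+,\qquad \partial_s\lambda_2=\partial_r\lambda_1=\chi_-,\qquad \chi_\pm=\frac{1\pm\rho c'/c}{2D_\ell}.
\end{equation}
The functions $\chi_\pm$ depend only on $r-s$, and both $\chi_+$ and $\chi_++\chi_-$ are positive.

\subsection{The closed-loop problem}
We write $\|u-\bar u\|_{BV}=\|u-\bar u\|_{L^\infty}+\TV(u)$, summed over the pipes.

\begin{definition}
An \emph{entropy solution} is a map $u\in C^0([0,+\infty);L^1)$, with $u(t)\in BV$ for a.e.\ $t$, that satisfies \eqref{eq:p} and $\partial_tE+\partial_xF\le0$ in distributions in each pipe, and whose traces satisfy \eqref{eq:junction} and \eqref{eq:feedback} for a.e.\ $t$.
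\end{definition}

\begin{definition}\label{def:stab}
The gain $k$ \emph{stabilizes $\bar u$ at rate $\mu>0$} if there are $\delta_0,C>0$ such that every $u_0$ with $\|u_0-\bar u\|_{BV}\le\delta_0$ is the initial value of an entropy solution with
\begin{equation}\label{eq:decay}
\|u(t)-\bar u\|_{BV}\le Ce^{-\mu t}\|u_0-\bar u\|_{BV},\qquad t\ge0 .
\end{equation}
\end{definition}

In \cite{CDGM} the estimate is written with $\TV$ alone. The distance to $\bar u$ has to be included, as it is in \cite{CEGGP}, since a constant datum that violates \eqref{eq:feedback} generates waves.

\subsection{The reflection matrix}
To first order in $U$, in each pipe,
\[
P-\bar P=r-(\bar\alpha/\bar\beta)^2s,\qquad q-\bar q=\bar\alpha\,r+\bar\beta\,(\bar\alpha/\bar\beta)^2s .
\]
By the implicit function theorem, near $\bar u$ the conditions \eqref{eq:junction} and \eqref{eq:feedback} therefore read
\begin{equation}\label{eq:bc}
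r(t,0)=G\big(s(t,0)\big),\qquad s_\ell(t,1)=k_\ell\,r_\ell(t,1),
\end{equation}
where $G$ is smooth, $G(0)=0$, and $G'(0)_{\ell m}=(\delta_{\ell m}-w_m)\bar\alpha_m^2/\bar\beta_m^2$ with $w$ as below. Set
\begin{equation}\label{eq:K}
w_m=\frac{\|\nu_m\|\tau_m}{\sum_\ell\|\nu_\ell\|\bar\alpha_\ell},\qquad
\kappa_m=k_m\frac{\bar\alpha_m^2}{\bar\beta_m^2},\qquad
K=G'(0)\diag(k)=\big((\delta_{\ell m}-w_m)\kappa_m\big)_{\ell,m}.
\end{equation}
Let $|K|$ be the matrix with entries $|K_{\ell m}|$, and define
\[
\mu_*(k)=\sup\big\{\mu\in\R:\ \spr\big(|K|\diag(e^{\mu\tau_m})\big)<1\big\}\in(-\infty,+\infty].
\]
Thus $\mu_*>0$ if and only if $\spr|K|<1$.

Let $\A=\{\ell:k_\ell\ne0\}$. The off-diagonal entries of $K$ indexed by $\A$ are nonzero. Hence, if $\mu_*<+\infty$, the Perron--Frobenius theorem gives a vector $y^*$, positive on $\A$ and zero elsewhere, with
\begin{equation}\label{eq:perron}
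\sum_\ell y^*_\ell\,|K_{\ell m}|\,e^{\mu_*\tau_m}=y^*_m\qquad\text{for all }m .
\end{equation}

\section{Main results: stabilizing gains and optimal decay rate}\label{sec:main}

\begin{theorem}[Characterization]\label{th:main}
Let $k\in[0,+\infty)^N$ and $\mu>0$. Then $k$ stabilizes $\bar u$ at rate $\mu$ if and only if $\mu\le\mu_*(k)$. In particular, with $\hat w_\ell=\min\{1,2w_\ell-1\}$, the gain $k$ stabilizes $\bar u$ at some rate if and only if
\begin{equation}\label{eq:explicit}
1+\hat w_\ell\kappa_\ell>0\quad\text{for all }\ell,\qquad\text{and}\qquad \sum_{\ell=1}^N\frac{w_\ell\kappa_\ell}{1+\hat w_\ell\kappa_\ell}<1 .
\end{equation}
\end{theorem}

The two implications come from the following more precise statements.

\begin{theorem}[Semigroup and decay]\label{th:upper}
Let $k\in\R^N$ and $0<\mu<\mu_*(k)$. There are $\delta_0,C>0$, a set $\mathcal D$ closed in $L^1$, and maps $S_t:\mathcal D\to\mathcal D$, $t\ge0$, with the following properties for $u_0,\tilde u_0\in\mathcal D$ and $t,t'\ge0$.
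\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Domain:} $\mathcal D$ contains every $u$ with $\|u-\bar u\|_{BV}\le\delta_0$.
\item \emph{Semigroup property:} $S_0=\mathrm{id}$ and $S_tS_{t'}=S_{t+t'}$.
\item \emph{Contraction:} $\|S_tu_0-S_t\tilde u_0\|_{L^1}\le Ce^{-\mu t}\|u_0-\tilde u_0\|_{L^1}$, and $\|S_tu_0-S_{t'}u_0\|_{L^1}\le C|t-t'|$.
\item \emph{Admissibility:} $t\mapsto S_tu_0$ is an entropy solution.
\item \emph{Decay:} this solution satisfies \eqref{eq:decay}. If $\mu_*<+\infty$, it satisfies \eqref{eq:decay} with $\mu_*$ in place of $\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound]\label{th:lower}
Let $k\in[0,+\infty)^N$ with $\mu_*(k)<+\infty$. There is $c_*>0$ such that, for every $T\ge2\max_\ell\tau_\ell$ and every $\delta>0$, some smooth solution of \eqref{eq:p}--\eqref{eq:feedback} on $[0,T]$ satisfies $\|u-\bar u\|_{C^1}\le\delta$ and
\[
\TV(u(T))\ge c_*\,e^{-\mu_*T}\,\|u(0)-\bar u\|_{BV}>0 .
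\]
\end{theorem}

If $\spr|K|>1$, then $\mu_*<0$, so even the bound $\TV(u(t))\le C\|u_0-\bar u\|_{BV}$ fails for small data.

\begin{remark}[Equal pipes]
Take $N\ge3$ equal sections and $k_1=\dots=k_N$. Let $\bar q=\eps(2,-1,-1,0,\dots,0)$, and define $\bar\rho_\ell$ near a given $\rho_0$ by $P(\bar u_\ell)=p(\rho_0)$. Then $\sum_\ell F(\bar u_\ell)=-3\eps^3/\rho_0^2+O(\eps^5)$, so these equilibria are admissible for small $\eps>0$. As $\eps\to0$ we have $w_\ell\to2/N$ and $\kappa_\ell\to k_1$, hence
\[
\spr|K|\to\frac{3N-4}{N}\,k_1,\qquad \mu_*\to\frac{c(\rho_0)}2\log\frac N{(3N-4)k_1}.
\]
On the other hand, the matrix $(\delta_{\ell m}-w_m)$ is self-adjoint for the norm $(\sum w_\ell\xi_\ell^2)^{1/2}$, with eigenvalues $1$ and $1-\sum w_\ell\to-1$. So if $k_1<1$ and $\eps$ is small, $K$ is a strict contraction in this norm. The linearized system is then exponentially stable, in BV as well as in $L^2$; see \cite[Section 1.2]{CEGGP}. For three pipes and $3/5<k_1<1$, the failure of \eqref{eq:decay} is thus a nonlinear effect.
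\end{remark}

\begin{remark}[Scope]
In \cite{CDGM} the pressure is of class $C^2$ with $p''>0$. We ask for smoothness, as does the front-tracking theory quoted below, and we allow the isothermal law. Negative gains are covered only by Theorem \ref{th:upper}. Theorem \ref{th:lower} disproves the estimate \eqref{eq:decay}; it does not exclude weaker forms of convergence to $\bar u$.
\end{remark}

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

We may enlarge $\mu$, so we assume $2\mu>\mu_*$ when $\mu_*$ is finite. Constants depend only on $\bar u$, $k$, $\mu$ and the system. We work with profiles such that $\|u-\bar u\|_{BV}\le\delta$, for a small $\delta$, and with an accuracy $\eps\le\delta$.

\subsection{Wave-front tracking approximation and Riemann solvers}
Parametrize the Lax and Hugoniot curves of family $i$ so that $\lambda_i$ increases by $\bar\chi_+\sigma$ across a wave of size $\sigma$. Rarefactions then have $\sigma>0$. Up to an error $O(\|U\|_\infty|\sigma|)$, a $1$-wave changes $(r,s)$ by $(0,\sigma)$ and a $2$-wave changes it by $(\sigma,0)$.

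The \emph{defects} of a profile are
\[
d^0=r(0+)-G(s(0+))\in\R^N,\qquad d^1_\ell=s_\ell(1-)-k_\ell r_\ell(1-).
\]
By the implicit function theorem, the Riemann problem at the junction is solved by $2$-waves whose vector of sizes is $d^0+O(\|U\|_\infty|d^0|)$. The Riemann problem at the free end of pipe $\ell$ is solved by a $1$-wave of size $-d^1_\ell+O(\|U\|_\infty|d^1_\ell|)$.

Start from a piecewise constant datum and solve the Riemann problems at its jumps, dividing rarefactions into fronts of size at most $\eps$. A shock front travels within $\eps$ of its Rankine--Hugoniot speed. A rarefaction front of family $i$ travels at a speed strictly between the values of $\lambda_i$ on its two sides, so two rarefaction fronts of the same family never meet. We use the freedom in the speeds to avoid simultaneous collisions or exits. There are three kinds of events.
\begin{enumerate}[label=(\alph*)]
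\item \emph{Collision.} When two fronts meet, we solve the Riemann problem exactly, with at most one outgoing front per family. An outgoing rarefaction of size larger than $2\eps$ is split into fronts of size at most $\eps$.
\item \emph{Exit.} A front that reaches $x=0$ or $x=1$ is removed.
\item \emph{Resolution.} If, initially or after an exit, $|d^0|$ or some $|d^1_\ell|$ exceeds $\eps$, we solve the corresponding boundary Riemann problem. Rarefactions are divided into fronts of size at most $\eps$.
\end{enumerate}
Thus all defects are at most $\eps$ between events.

\subsection{Glimm functional and interaction estimates}
Fix $\mu'\in(\mu,\mu_*)$. Since $\spr(|K|\diag(e^{\mu'\tau_m}))<1$, there is a positive vector $y$ with $\sum_\ell y_\ell|K_{\ell m}|e^{\mu'\tau_m}<y_m$ for all $m$. Take $\hat y_m$ slightly larger than $\sum_\ell y_\ell|G'(0)_{\ell m}|$, and set
\begin{equation}\label{eq:weights}
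\omega_{1,\ell}(x)=\hat y_\ell\,e^{\mu'\bar\beta_\ell x},\qquad \omega_{2,\ell}(x)=y_\ell\,e^{-\mu'\bar\alpha_\ell x}.
\end{equation}
For some $\vartheta>0$ and all $m$ we then have
\begin{equation}\label{eq:dissip}
(1+2\vartheta)\sum_\ell\omega_{2,\ell}(0)|G'(0)_{\ell m}|<\omega_{1,m}(0),\qquad
(1+2\vartheta)|k_m|\,\omega_{1,m}(1)<\omega_{2,m}(1).
\end{equation}
If the $j$-th front has size $\sigma_j$, family $i_j$ and position $x_j$ in pipe $\ell_j$, define
\[
V=\sum_j\omega_{i_j,\ell_j}(x_j)|\sigma_j|,\qquad
B=\sum_\ell\big(\omega_{2,\ell}(0)|d^0_\ell|+\omega_{1,\ell}(1)|d^1_\ell|\big),\qquad
\Upsilon=V+(1+\vartheta)B+C_0Q .
\]
Here $Q$ is the sum of $|\sigma_j\sigma_{j'}|$ over the approaching pairs in each pipe, and $C_0$ is a large constant.

\begin{lemma}\label{lm:glimm}
If $\delta$ is small, then $C^{-1}\Upsilon\le\|u-\bar u\|_{BV}\le C\Upsilon$. Between events, $\Upsilon$ is nonincreasing and $\dot\Upsilon\le-\mu\Upsilon+C\eps$. Moreover, for some $c_1>0$, $\Upsilon$ drops by at least
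\begin{itemize}
\item $c_1|\sigma'\sigma''|$ at a collision of fronts of sizes $\sigma',\sigma''$;
\item $c_1|\sigma|$ at the exit of a front of size $\sigma$;
\item $c_1|d|$ at the resolution of a defect $d$.
\end{itemize}
\end{lemma}

\begin{proof}
The definition of the defects gives $(I-K)r(0+)=O(V+B+\|U\|_\infty^2)$. Since $\spr K\le\spr|K|<1$, we get $\|U\|_\infty\le C(V+B)$, and the first claim follows.

Between events, $B$ and $Q$ are constant and $\dot V\le-\mu'(1-C\delta)V$. As $Q\le C\delta V$ and $B\le C\eps$, the differential inequality follows.

At a collision, the total size in each family changes by at most $C|\sigma'\sigma''|$, and $\Delta Q\le-\frac12|\sigma'\sigma''|$; see \cite[Section 7.3]{Bressan}. It suffices to take $C_0$ large.

At an exit, $Q$ does not increase and $V$ loses the weighted size of the front. If a $1$-front leaves pipe $m$, then $d^0_\ell$ changes by at most $(|G'(0)_{\ell m}|+C\delta)|\sigma|$. If a $2$-front leaves it, then $d^1_m$ changes by at most $(|k_m|+C\delta)|\sigma|$. In both cases \eqref{eq:dissip} gives the drop.

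At a resolution, $B$ decreases by an amount $B'$ comparable to $|d|$, while $V+C_0Q$ increases by at most $(1+C\delta)B'$.
\end{proof}

Each event changes the values of $u$ by $O(\Upsilon)$. Hence, if $\Upsilon(0)$ is small enough, the bound $\|u-\bar u\|_{BV}\le\delta$ persists and
\begin{equation}\label{eq:Ups}
\Upsilon(t)\le e^{-\mu t}\Upsilon(0)+C\eps .
\end{equation}
By Lemma \ref{lm:glimm}, the fronts that exit or are emitted at the boundary after time $t$ have total size at most $C\Upsilon(t)$. Only emissions increase $Q$, by at most $C\Upsilon(t)$ times their size. Therefore
\begin{equation}\label{eq:quadratic}
\sum_{\text{collisions after time }t}|\sigma'\sigma''|\le C\Upsilon(t)^2 .
\end{equation}

\subsection{Existence of approximate solutions}
\begin{lemma}
Only finitely many events occur in a bounded time interval.
\end{lemma}

\begin{proof}
Each resolution lowers $\Upsilon$ by at least $c_1\eps$, so there are finitely many. The quantity $\sum_j(\sigma_j-\eps)^+$ is not increased by exits or resolutions. It grows by at most $C|\sigma'\sigma''|$ at a collision, and drops by at least $\eps$ when a front is split. By \eqref{eq:quadratic} there are finitely many splittings.

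No other event increases the number of fronts. So if events first accumulate at a time $t_\infty$, then shortly before $t_\infty$ the number of fronts is constant. Every event is then a collision that produces a $1$-front on the left and a $2$-front on the right.

We conclude by a variant of the argument in \cite{AG}. Order the fronts in a pipe with infinitely many collisions. Take a maximal block $x_j\le\dots\le x_{j'}$ in which each adjacent pair collides infinitely often. Then $x_{j'}-x_j\to0$ as $t\to t_\infty$. But eventually $x_j$ is a $1$-front and $x_{j'}$ is a $2$-front, so their distance increases. This is a contradiction.
\end{proof}

\subsection{Existence of a semigroup}
Let $u,\tilde u$ be two approximate solutions of accuracy at most $\eps$. At each point, join $u$ to $\tilde u$ by a $1$-Hugoniot curve and a $2$-Hugoniot curve, with sizes $\zeta_1,\zeta_2$ and speeds $\hat\lambda_1,\hat\lambda_2$. Let $\mathcal A_i(x)$ be the total strength of the fronts of $u$ and $\tilde u$ in that pipe that approach the wave $\zeta_i(x)$, as defined in \cite[Section 8.1]{Bressan}. Put
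\[
\Phi=\sum_\ell\sum_{i=1}^2\int_0^1|\zeta_{i,\ell}|\,W_{i,\ell}\dd x,\qquad
W_{i,\ell}=\frac{\omega_{i,\ell}(x)}{|\bar\lambda_{i,\ell}|}+C_1\mathcal A_{i,\ell}+C_2(\Upsilon+\tilde\Upsilon).
\]
This functional is equivalent to $\|u-\tilde u\|_{L^1}$.

We use the basic estimate of \cite{BLY}, see \cite[Section 8.2]{Bressan}: if $C_1$ is large and then $\delta$ is small, at every front of $u$ or $\tilde u$ one has
\begin{equation}\label{eq:BLY}
\sum_{i=1}^2\Big[\,|\zeta_i|\,W_i\,(\hat\lambda_i-\dot x_j)\Big]_{x_j-}^{x_j+}\le C\eps|\sigma_j| .
\end{equation}
It is stated there with $1$ in place of $\omega_i/|\bar\lambda_i|$. Its proof uses only that each $W_i$ lies between fixed positive constants and has the jumps of $C_1\mathcal A_i$, so it applies here. For the use of this functional with boundaries, see \cite{CG08,CGu}.

Between events, \eqref{eq:BLY} gives
\[
\dot\Phi\le C\eps+\sum_{\ell,i}\int_0^1|\zeta_{i,\ell}|\,\hat\lambda_{i,\ell}\frac{\omega_{i,\ell}'}{|\bar\lambda_{i,\ell}|}\dd x-\sum_{\ell,i}\Big[\,|\zeta_{i,\ell}|\,W_{i,\ell}\,\hat\lambda_{i,\ell}\Big]_{x=0}^{x=1}.
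\]
By \eqref{eq:weights}, the integral terms add up to at most $-\mu\Phi$. Since the defects are at most $\eps$, we have
\[
\zeta_2=G'(0)\zeta_1+O(\delta|\zeta|+\eps)\ \text{ at }x=0,\qquad
\zeta_{1,\ell}=k_\ell\zeta_{2,\ell}+O(\delta|\zeta_\ell|+\eps)\ \text{ at }x=1 .
\]
As $W_i|\hat\lambda_i|=\omega_i+O(\delta)$, the boundary terms are at most $C\eps$ by \eqref{eq:dissip}. At an event, Lemma \ref{lm:glimm} bounds the increase of $\mathcal A_i$ by a constant times the drop of $\Upsilon+\tilde\Upsilon$. So $\Phi$ does not increase there if $C_2$ is large. The constants are chosen in the order $C_1,C_2,\delta$. We conclude that
\begin{equation}\label{eq:L1}
\|u(t)-\tilde u(t)\|_{L^1}\le Ce^{-\mu t}\|u(0)-\tilde u(0)\|_{L^1}+C\eps .
\end{equation}

Let $\mathcal D$ be the $L^1$ closure of the piecewise constant profiles near $\bar u$ with $\Upsilon\le\delta_1$, for a small $\delta_1$. By \eqref{eq:L1}, approximate solutions whose data converge to $u_0\in\mathcal D$ converge, as $\eps\to0$, to a limit $S_tu_0$ that depends only on $u_0$. It lies in $\mathcal D$ because $\Upsilon$ is nonincreasing. This gives (i)--(iii); the Lipschitz bound in time follows from the bounds on speeds and total variation. Choosing approximate data with $\Upsilon(0)\le C\|u_0-\bar u\|_{BV}$, we obtain \eqref{eq:decay} from \eqref{eq:Ups}.

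Inside the pipes the limit is an entropy solution \cite[Section 7.4]{Bressan}. The boundary values of the approximations have bounded variation in time, because exits and emissions have bounded total size. A subsequence of them therefore converges pointwise, and the limit satisfies \eqref{eq:bc}. By conservation, this limit has the same flux $(q,P)$ as the trace of $S_tu_0$. The flux is injective near $\bar u_\ell$, since $\lambda_1\lambda_2\neq0$. So the two coincide, and (iv) follows.

\subsection{Decay at the critical rate}
Suppose that $\mu_*<+\infty$. Define $V_*$ and $B_*$ like $V$ and $B$, using in \eqref{eq:weights} the rate $\mu_*$, the vector $y^*$ of \eqref{eq:perron}, and $\hat y_m=\sum_\ell y^*_\ell|G'(0)_{\ell m}|$. All the $\hat y_m$ are positive, and \eqref{eq:dissip} becomes an equality with $\vartheta=0$.

We repeat the proof of Lemma \ref{lm:glimm} for $\Upsilon_*=V_*+B_*$, using $\|U\|_\infty\le C\Upsilon$. Between events, $\dot\Upsilon_*\le-\mu_*\Upsilon_*+C\Upsilon^2+C\eps$. At a collision, $\Upsilon_*$ increases by at most $C|\sigma'\sigma''|$. At an exit or a resolution, it increases by at most $C\Upsilon$ times the size of the fronts involved. With \eqref{eq:quadratic}, this yields
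\[
\Upsilon_*(t+t')\le e^{-\mu_*t'}\Upsilon_*(t)+C\Upsilon(t)^2+C\eps,\qquad 0\le t'\le1 .
\]
Set $M(t)=e^{-\mu_*t}\Upsilon(0)+\eps$. Since $2\mu>\mu_*$, iteration and \eqref{eq:Ups} give $\Upsilon_*(t)+\Upsilon(t)^2\le CM(t)$.

This controls all fronts except the $2$-fronts in the pipes outside $\A$. Take a time interval $[t,t+t_0]$ too short for a front to cross a pipe. The $1$-fronts that reach the junction during it were present at time $t$, up to changes made in collisions. Their total size is thus at most $CM(t)$, and so is that of the fronts emitted by the junction. Finally, $2$-fronts cross a pipe within a bounded time $t_1$. For $t\ge t_1$, their total size at time $t$ is therefore bounded by the emissions and the collision terms in $[t-t_1,t]$, hence by $CM(t)$. So $\Upsilon(t)\le CM(t)$ for all $t$, and letting $\eps\to0$ proves (v). \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

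Put $L=2\max_\ell\tau_\ell$ and fix $T\ge L$. In this section $C$, the symbols $O(\cdot)$ and all smallness conditions may depend on $T$. The constants $c_0,c_1,c_*$ do not.

\subsection{Smooth solutions and return maps}
Let $h\in C^\infty(\R;\R^\A)$ be supported in $[-L,0]$. Solve \eqref{eq:diag} with $U=0$ for $t\le-L$ and
\[
r(t,0)=G(s(t,0))+h(t),\qquad s_\ell(t,1)=k_\ell r_\ell(t,1).
\]
If $\|h\|_{C^1}$ is small, there is a unique smooth solution up to time $T+3L$, and $\|U\|_{C^1}\le C\|h\|_{C^1}$; see \cite{LY,LJ}. For $t\ge0$ it solves \eqref{eq:p}--\eqref{eq:feedback}. The difference of two such solutions solves a linear hyperbolic problem. It follows that $h\mapsto U$ is Lipschitz for the uniform norms, and that its directional derivatives exist in the uniform norm and solve the linearized problem.

Write $g(t)=r(t,0)$. In pipe $\ell$, the characteristic that leaves the junction at time $t$ and its reflection are the graphs $(X(x),x)$ and $(Y(x),x)$, where
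\begin{equation}\label{eq:XY}
X'=\alpha\big(g_\ell(t),s(X,x)\big),\quad X(0)=t,\qquad
Y'=-\beta\big(r(Y,x),k_\ell g_\ell(t)\big),\quad Y(1)=X(1).
\end{equation}
The \emph{return map} $\theta_\ell(t)=Y(0)$ equals $t+\tau_\ell+O(\|h\|_{C^1})$ in $C^1$. We have
\begin{equation}\label{eq:delay}
g(t)=G\Big(\big(k_mg_m(\theta_m^{-1}t)\big)_m\Big)+h(t).
\end{equation}
Since $r$ and $s$ are constant along their characteristics,
\begin{equation}\label{eq:TVg}
\TV(u(T))\ge c_0\sum_{\ell\in\A}\int_{\theta_\ell^{-1}T}^T|g_\ell'|\dd t,\qquad
c_0\|u(0)-\bar u\|_{BV}\le\|g'\|_{L^1(-L,0)} .
\end{equation}
In the pipes outside $\A$ we have $s\equiv0$, so they do not influence the others. From now on $K$ is restricted to $\A\times\A$.

Fix $j\in\A$ and $J_0=(-\tau_j/2,-\tau_j/4)$. For a word $\pi=(\ell_1,\dots,\ell_n)$ with letters in $\A$ and $\ell_1=j$, and for $\ell\in\A$, put
\[
|\pi|=\sum_i\tau_{\ell_i},\qquad \theta_\pi=\theta_{\ell_n}\circ\dots\circ\theta_{\ell_1},\qquad K_{\pi,\ell}=K_{\ell\ell_n}K_{\ell_n\ell_{n-1}}\cdots K_{\ell_2\ell_1}.
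\]
Let $\mathcal W$ be the finite set of these words with $|\pi|\le T+L$. For $t_0\in J_0$, let $\mathcal P(t_0)$ be the set of pairs $(\pi,\ell)$ with $\theta_\pi(t_0)\le T<\theta_\ell\theta_\pi(t_0)$. These pairs satisfy $\big||\pi|-T\big|\le L$.

By \eqref{eq:perron}, the weight $y^*_\ell|K_{\pi,\ell}|e^{\mu_*|\pi|}$ of the word $(\pi,\ell)$ is the sum of the weights of its extensions by one letter. Every infinite word starting with $j$ has exactly one initial segment in $\mathcal P(t_0)$. So the weights in $\mathcal P(t_0)$ add up to $y_j^*$, and
\begin{equation}\label{eq:paths}
\sum_{(\pi,\ell)\in\mathcal P(t_0)}|K_{\pi,\ell}|\ge c_1e^{-\mu_*T}.
\end{equation}
It remains to prevent these contributions from cancelling.

Suppose first that $|\A|=1$, or that $|\A|=2$ and $w_\ell\le1$ on $\A$. Then the coefficients $K_{\pi,\ell}$ with given $|\pi|$ and $\ell$ cannot have opposite signs. Indeed, in the first case there is only one, and in the second $K$ is conjugate to $|K|$ by $\diag(1,-1)$. Take $h=\eta\varphi e_j$, where $\varphi\ne0$ is supported in a subinterval of $J_0$ shorter than the gaps between distinct values of $|\pi|$, $\pi\in\mathcal W$. Differentiating and iterating \eqref{eq:delay}, we find, as $\eta\to0$,
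\[
\eta^{-1}g_\ell'(t)\to\sum_{\pi\in\mathcal W} K_{\pi,\ell}\,\varphi'(t-|\pi|)\qquad\text{uniformly on }[0,T].
\]
Also $g=h$ for $t<0$. So \eqref{eq:TVg} and \eqref{eq:paths} prove the theorem in these cases. We assume from now on that
\begin{equation}\label{eq:case}
|\A|\ge3,\qquad\text{or}\qquad |\A|=2\ \text{ and }\ \max_{\ell\in\A}w_\ell>1 .
\end{equation}

\subsection{First variations}
Let $\|h\|_{C^1}\le\eps$, and denote by a dot the derivative in a direction $\dot h$. The linearized equations are
\begin{equation}\label{eq:lin}
\dot r_x+\alpha\dot r_t=-(\alpha_r\dot r+\alpha_s\dot s)r_t,\qquad
\dot s_x-\beta\dot s_t=(\beta_r\dot r+\beta_s\dot s)s_t ,
\end{equation}
with the linearized boundary conditions. Integration along characteristics defines their solution at every point, for any bounded Borel $\dot h$ vanishing outside $(-L,0)$. This solution is continuous under bounded pointwise convergence of $\dot h$. Instead of $\dot h$, we may equivalently prescribe the bounded Borel function $\psi=\dot g|_{(-L,0)}$. All first variations below are understood in this extended sense.

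Fix $\ell\in\A$, and drop it from the notation. Define $\phi_1(r,s)$ and $\phi_2(r,s)$ by
\[
\partial_s\phi_1=\frac{\alpha_s}{\alpha+\beta},\quad\phi_1(r,0)=0,\qquad
\partial_r\phi_2=\frac{\beta_r}{\alpha+\beta},\quad\phi_2(0,s)=0 .
\]
By \eqref{eq:diag}, $\alpha_ss_t=\mathrm d\phi_1/\mathrm dx$ along $X$, and $\beta_rr_t=-\mathrm d\phi_2/\mathrm dx$ along $Y$. So $\phi_1$ and $\phi_2$ provide integrating factors for the linearization of \eqref{eq:XY},
\[
\dot X'=\alpha_r\dot g(t)+\alpha_s(\dot s+s_t\dot X),\qquad -\dot Y'=k\beta_s\dot g(t)+\beta_r(\dot r+r_t\dot Y).
\]
We obtain
\begin{equation}\label{eq:dtheta}
\dot\theta(t)=e^{O(\eps)}\,\Gamma(t)\,\dot g(t)+\int_0^1O(1)\,\dot s(X,x)\dd x+\int_0^1O(1)\,\dot r(Y,x)\dd x,
\end{equation}
where, with $g=g(t)$,
\begin{equation}\label{eq:Gamma}
\Gamma(t)=e^{(\phi_1-\phi_2)(g,kg)}\int_0^1(\alpha_re^{-\phi_1})\big(g,s(X,x)\big)\dd x+k\int_0^1(\beta_se^{-\phi_2})\big(r(Y,x),kg\big)\dd x .
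\end{equation}

At the equilibrium, \eqref{eq:chi} gives $\Gamma=\bar\Gamma:=\bar\chi_+(k\bar\beta^2-\bar\alpha^2)$. This vanishes for one positive value of $k$, so we also need the variation of $\Gamma$. Differentiating \eqref{eq:Gamma}, and noting that $\dot X$ and $\dot Y$ appear only multiplied by $s_t$ or $r_t$, we get
\begin{equation}\label{eq:dGamma0}
\dot\Gamma(t)=(b_0+O(\eps))\dot g(t)+\int_0^1\Big(\frac{b_-}k+O(\eps)\Big)\dot s(X,x)\dd x+\int_0^1(b_++O(\eps))\dot r(Y,x)\dd x .
\end{equation}
Here $b_0,b_\pm$ are constants, with $b_-=k\,\partial_s(\alpha_re^{-\phi_1})(0,0)$ and $b_+=k\,\partial_r(\beta_se^{-\phi_2})(0,0)$.

\begin{lemma}\label{lm:nondeg}
The numbers $\bar\Gamma,b_0,b_-,b_+$ do not all vanish.
\end{lemma}

\begin{proof}
All quantities are evaluated at the equilibrium. By \eqref{eq:chi} and $\partial_s\chi_+=-\partial_r\chi_+$,
\[
\frac{b_-}{k\alpha^2}=\partial_r\chi_++\chi_+\chi_-\Big(2\alpha-\frac{\alpha^2}{\alpha+\beta}\Big),\qquad
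\frac{b_+}{k\beta^2}=\partial_r\chi_++\chi_+\chi_-\Big(2\beta-\frac{\beta^2}{\alpha+\beta}\Big).
\]
The difference is $\chi_+\chi_-(\alpha-\beta)$. So $b_-=b_+=0$ implies $\chi_-=0$ or $\alpha=\beta$.

On constant states $(r,s)=(a,ka)$, formula \eqref{eq:Gamma} equals $e^{-\phi_2}\chi_+(k\beta^2-\alpha^2)$. If $\bar\Gamma=0$, differentiation at $a=0$ gives
\[
b_0+b_-+b_+=2\chi_+\big[k\beta^3(\chi_-+k\chi_+)+\alpha^3(\chi_++k\chi_-)\big].
\]
This is positive if $\chi_-=0$. It is also positive if $\alpha=\beta$, since then $k=1$.
\end{proof}

Now delete the cross terms $\alpha_s\dot s\,r_t$ and $\beta_r\dot r\,s_t$ from \eqref{eq:lin}, and let $z$ be the resulting function in place of $\dot g$. Then $z=\psi$ for $t<0$, and
\begin{equation}\label{eq:z}
z_\ell(t)=\sum_{m\in\A}\widetilde K_{\ell m}(t)\,z_m(\theta_m^{-1}t)\quad\text{for }t\ge0,\qquad \widetilde K(t)=K+O(\eps).
\end{equation}

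\begin{lemma}\label{lm:var}
Let $\ell\in\A$ and $0<t\le T+L$. If $\psi$ has finite support, then $\dot\theta_\ell(t)=e^{O(\eps)}\Gamma_\ell(t)z_\ell(t)$. For every $\psi$,
\begin{equation}\label{eq:dGamma}
\dot\Gamma_\ell(t)=(b_0+O(\eps))z_\ell(t)+\int_{\theta_\ell^{-1}t}^t\Big(\frac{b_-}{\tau_\ell}+O(\eps)\Big)z_\ell+\int_t^{\theta_\ell t}\Big(\frac{b_+}{\tau_\ell}+O(\eps)\Big)z_\ell+O(\eps)\|\psi\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
In the truncated system, $\dot r$ and $\dot s$ are transported along their characteristics up to factors $1+O(\eps)$. The curve $X$ crosses the reflections of the characteristics emitted during $(\theta_\ell^{-1}t,t)$. The curve $Y$ crosses the characteristics emitted during $(t,\theta_\ell t)$. In both cases the emission time is a function of $x$ with derivative $\tau_\ell+O(\eps)$.

By this change of variables, the deleted terms have integral $O(\eps)\|z\|_{L^1}=O(\eps)\|\psi\|_{L^1}$ along every characteristic of the equation they belong to. By Gronwall's lemma, the true and truncated solutions differ by $O(\eps)\|\psi\|_{L^1}$ at every point. In particular they coincide if $\psi$ has finite support, and then the integrals in \eqref{eq:dtheta} vanish. The same change of variables turns \eqref{eq:dGamma0} into \eqref{eq:dGamma}.
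\end{proof}

\subsection{Separation of the arrival times}
\begin{lemma}\label{lm:generic}
For every small $\eps$ there are $h$ with $\|h\|_{C^1}\le\eps$ and a null set $Z\ni0$, invariant under the maps $\theta_\ell^{\pm1}$, such that the following holds for $t\in(0,T+L]\setminus Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma_\ell(t)=0$, then $\dot\Gamma_\ell(t)=0$ for every $\psi$.
\item If a composition $\Theta$ of maps $\theta_\ell^{\pm1}$, with intermediate times in $(0,T+2L)$, satisfies $\Theta(t)=t$, then $\dot\Theta(t)=0$ for every $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h_n\in C_c^\infty((-L,0);\R^\A)$, $n\ge1$, with uniformly dense span and $\sum_n\|h_n\|_{C^n}\le\eps$. Let $h=\sum_na_nh_n$, with $a_n$ independent and uniform on $(-1,1)$.

Fix $t$, and let $\Psi$ be one of the countably many functions $\Gamma_\ell(t)$ and $\Theta(t)-t$ of $(a_n)$. When the other coefficients are fixed, the values of $a_n$ at which $\Psi=0$ and $\partial_{a_n}\Psi\ne0$ are isolated. So almost surely, $\Psi=0$ implies $\partial_{a_n}\Psi=0$ for all $n$. The functional $\dot h\mapsto\dot\Psi$ is a finite measure on $(-L,0)$, so it then vanishes identically.

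By Fubini's theorem, for some $h$ both implications hold for a.e.\ $t$. Let $Z$ be the orbit of $0$ and of the exceptional times under the diffeomorphisms $\theta_\ell^{\pm1}$.
\end{proof}

Fix such an $h$. An \emph{edge} is a pair $e=(t',\ell)$ with $\ell\in\A$; it leaves the time $t'$ and enters the time $\theta_\ell(t')$. For $t\in(0,T+L]\setminus Z$, let $H(t)$ be the multigraph whose vertices are $t$ and its positive images under compositions of the $\theta_\ell^{-1}$, with all the edges joining them. Its size is bounded in terms of $T$.

At each vertex, one edge enters and one edge leaves in every pipe of $\A$, though not all of these belong to $H(t)$. An entering edge that starts at a negative time is an \emph{input}. A \emph{$K$-signal} assigns numbers $z_e$ to all these edges so that, at each vertex, the leaving vector is $K$ times the entering vector. It is determined by its values on the inputs, which are arbitrary. We define \emph{$\widetilde K$-signals} in the same way. By \eqref{eq:z}, they are the values of $z$ for finitely supported $\psi$.

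\begin{proposition}\label{pr:tree}
If $\eps$ is small, then for $t\in(0,T+L]\setminus Z$ the multigraph $H(t)$ has no cycle, even when orientations are ignored.
\end{proposition}

\begin{proof}
Otherwise, let $t^*$ be the least vertex such that the vertices $\le t^*$ carry a cycle. The vertices $<t^*$ carry a forest $H$, which contains all the ancestors of its vertices. Put $t_m=\theta_m^{-1}(t^*)$. The cycle contains two edges $(t_i,i)$ and $(t_{i'},i')$ with $i\ne i'$, and the path in $H$ from $t_i$ to $t_{i'}$. This path is trivial if $t_i=t_{i'}$.

We use two facts, both valid for either kind of signal.

\emph{Localization.} Let $t'$ be a vertex of $H$, and let $e'$ be an edge entering or leaving $t'$. Let $\xi\in\R^\A$ be an entering vector at $t'$ that gives $z_{e'}=0$. Then some signal has entering vector $\xi$ at $t'$, and vanishes on all edges at the vertices of $H$ that lie beyond $e'$ or in other components. If no $e'$ is specified, $\xi$ is arbitrary and the signal vanishes on the other components.

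Indeed, for each $m$ with $\xi_m\ne0$, follow the $m$-th entering edge backward to an input, changing pipe at every vertex. The coefficients along this path are off-diagonal, hence nonzero. Since $H$ is a forest, the input reaches $t'$ along this path only, so its value can be chosen to produce $\xi_m$. Set all other inputs to zero. The part of $H$ beyond $e'$ contains no nonzero input, and is attached to the rest only by $e'$, which carries zero.

\emph{Independence.} By \eqref{eq:K} and \eqref{eq:case}, no two rows of $K$ are proportional. For $|\A|=2$ this holds because $\det(\delta_{\ell m}-w_m)=1-\sum_\A w_m<0$. Call an index \emph{regular} if its row has at least two nonzero entries. All indices are regular if $|\A|\ge3$, and at least one is regular if $|\A|=2$. If $e$ leaves a vertex in a regular pipe and $e'$ is any other edge at that vertex, then some entering vector gives $z_e\ne0=z_{e'}$.

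We may assume that $i$ is regular. The constants $\bar\Gamma,b_0,b_\pm$ below are those of pipe $i$.

\smallskip
\textbf{Step 1: a linear relation.}
Let $e=(t_i,i)$, and let $e'$ be the other edge of the cycle at $t_i$. By the two facts, some $\widetilde K$-signal is nonzero on $e$ and zero on the rest of the cycle. Let $\Theta$ be the composition of the maps $\theta_\ell^{\pm1}$ around the cycle, so that $\Theta(t^*)=t^*$. By the chain rule, $\dot\Theta(t^*)$ is a combination, with nonzero coefficients, of the $\dot\theta_\ell(t')$ over the edges $(t',\ell)$ of the cycle. Lemmas \ref{lm:var} and \ref{lm:generic} now give $\Gamma_i(t_i)=0$, and hence
\begin{equation}\label{eq:flat}
\dot\Gamma_i(t_i)=0\qquad\text{for every }\psi .
\end{equation}
So $\bar\Gamma=O(\eps)$. Inserting the same signal in \eqref{eq:dGamma} gives $b_0=O(\eps)$. For small $\eps$ this means $\bar\Gamma=b_0=0$, and Lemma \ref{lm:nondeg} gives $(b_-,b_+)\ne(0,0)$.

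Next take an input $(t',m)$. Apply \eqref{eq:dGamma} and \eqref{eq:flat} with $\psi$ equal to $a^{-1}\mathbf 1_{(t',t'+a)}e_m$ and to $a^{-1}\mathbf 1_{(t'-a,t')}e_m$, for small $a>0$. In both cases $z_i(t_i)=0$, and $z$ is a sum of narrow bumps, one for each path starting with the input. The mass of a bump is the product of the entries of $K$ along its path, up to $O(\eps)$. The bumps lie just to the right of the end times of the paths in the first case, and just to the left in the second.

Subtract the two identities. Up to $O(\eps)$, only the bumps at the endpoints of the two integrals remain. We obtain $\Lambda(z)=O(\eps)$, where $z$ is now the $K$-signal with value $1$ on this input and $0$ on the others, and
\[
\Lambda(z)=b_-\,z_{(\theta_i^{-1}t_i,\,i)}+(b_+-b_-)\,z_{(t_i,i)}-b_+\,z_{(t^*,i)} .
\]
The possible values of $\Lambda(z)$ lie in a finite set independent of $\eps$. Thus, for small $\eps$,
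\begin{equation}\label{eq:Lambda}
\Lambda(z)=0\qquad\text{for every $K$-signal }z .
\end{equation}

\smallskip
\textbf{Step 2: $b_+\neq0$.}
If $b_+=0$, then $\Lambda=b_-(\xi_i-(K\xi)_i)$, where the entering vector $\xi$ at $t_i$ is arbitrary. This contradicts \eqref{eq:Lambda}, since the off-diagonal entries of $K$ are nonzero. So $b_+\neq0$, and
\begin{equation}\label{eq:Lambda2}
\Lambda(z)=-b_+\sum_{m\ne i}K_{im}\,z_{(t_m,m)}+\text{terms on edges at }t_i .
\end{equation}
If some $(t_m,m)$ were an input, the signal generated by that input alone would violate \eqref{eq:Lambda}. So all the $t_m$ are vertices of $H$.

\smallskip
\textbf{Step 3: all the $t_m$ coincide.}
Let $|\A|\ge3$, and suppose that some $t_m$ differs from $t_i$. Since $H$ is a forest, one of the vertices $t_m$, call it $t'$, differs from $t_i$ and has the following property: all the other vertices $t_m$ in its component lie beyond a single edge $e'$ of $H$ at $t'$. If there are no others, no edge $e'$ is needed. Let $\mathsf S=\{m:t_m=t'\}$, so that $i\notin\mathsf S$. By localization and \eqref{eq:Lambda2}, the linear form $\xi\mapsto\sum_{m\in\mathsf S}K_{im}(K\xi)_m$ is a multiple of $z_{e'}$, or is zero.

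For a row vector $\zeta$ we have $(\zeta K)_m=(\zeta_m-w_m\sum_\ell\zeta_\ell)\kappa_m$. There are two possibilities.
\begin{itemize}
\item If $e'$ is a leaving edge, or if the form is zero, then $\zeta K=0$ for a nonzero $\zeta$ supported on $\mathsf S$ and at most one more index. Such a $\zeta$ is a multiple of $w$, so it has full support.
\item If $e'$ is an entering edge, let $\zeta_m=K_{im}$ on $\mathsf S$ and $\zeta_m=0$ elsewhere. Then $\zeta K$ has at most one nonzero entry. As $\sum_\ell\zeta_\ell<0$, its entries outside $\mathsf S$ are all nonzero.
\end{itemize}
In both cases $\mathsf S=\A\setminus\{i\}$. So, in any event, the $t_m$ with $m\ne i$ coincide. The index $i'$ is also regular, so the $t_m$ with $m\ne i'$ coincide too. Since $|\A|\ge3$, all the $t_m$ coincide.

Now let $\A=\{i,i'\}$ and suppose that $t_{i'}\ne t_i$. Let $e'$ be the first edge of the path from $t_{i'}$ to $t_i$. By localization and \eqref{eq:Lambda2}, the form $z_{(t_{i'},i')}$ is a multiple of $z_{e'}$. This forces $K_{i'i'}=0$ and $e'=(t',i)$, where $t'=\theta_i^{-1}(t_{i'})$. We have $t'\ne t_i$ because $t_{i'}<t^*$. Apply the two facts at $t'$, to $e'$ and the next edge of the path. This gives a signal with $z_{e'}\ne0$ that vanishes on the edges at $t_i$. Then $\Lambda=-b_+K_{ii'}K_{i'i}z_{e'}\ne0$, a contradiction.

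\smallskip
\textbf{Step 4: conclusion.}
Let $\xi$ be the entering vector at $t_i$, which is arbitrary. By Step 3,
\[
\Lambda=\zeta(I-K)\xi,\qquad\text{where}\quad\zeta=e_i^{\top}(b_-I+b_+K).
\]
So $\zeta$ annihilates the range of $I-K$.

If $K\xi=\xi$, take $\psi\equiv\xi$. Then $z=\xi+O(\eps)$ by \eqref{eq:z}, and \eqref{eq:dGamma} and \eqref{eq:flat} give $\zeta\xi=(b_-+b_+)\xi_i=O(\eps)$. Applying this to a fixed basis of the kernel, we see that for small $\eps$ the vector $\zeta$ annihilates the kernel of $I-K$ as well.

The matrix $\diag(w_m\kappa_m)K$ is symmetric and $w_m\kappa_m>0$, so $K$ is diagonalizable. Hence $\zeta=0$. But $\zeta_m=b_+K_{im}\ne0$ for $m\ne i$. This contradiction completes the proof.
\end{proof}

\subsection{Lower bound for the total variation}
If $t_0\in J_0\setminus Z$, the times $\theta_\pi(t_0)$, $\pi\in\mathcal W$, are pairwise distinct. Otherwise two different paths would lead from $\theta_j(t_0)$ to the same vertex, against Proposition \ref{pr:tree}.

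We claim that there is a finite union $\mathcal E\subset J_0$ of closed intervals such that
\begin{equation}\label{eq:E}
\text{the sets }\theta_\pi(\mathcal E),\ \pi\in\mathcal W,\text{ are pairwise disjoint},\qquad |\mathcal E|\ge\frac{|J_0|}{3(6|\mathcal W|^2+1)} .
\end{equation}
The lower bound depends on $T$ but not on $\eps$.

To prove the claim, choose $a>0$ such that the times $\theta_\pi(t_0)$ are at mutual distance at least $a$ for $t_0$ in a set of measure at least $|J_0|/2$. Divide $J_0$ into many equal intervals shorter than $a/4$. Keep the closures of those that meet this set, except the two extreme ones; their total length is at least $|J_0|/3$. Since $1/2\le\theta_\pi'\le2$, the images of any one kept interval are pairwise disjoint. Also, its images meet the images of at most $6|\mathcal W|^2$ other intervals. A greedy selection gives \eqref{eq:E}.

Take a smooth function $0\le\varphi\le1$ supported in $\mathcal E$, with $\int\varphi\ge|\mathcal E|/2$. For a small $\eta\ge\eps$, replace $h$ by
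\[
h^{(n)}(t)=h(t)+\frac\eta n\,\varphi(t)\sin(nt)\,e_j .
\]
For large $n$ we have $\|h^{(n)}\|_{C^1}\le C\eta$, and $h^{(n)}\to h$ uniformly. So the new return maps converge uniformly to the old ones, and \eqref{eq:E} remains true for them when $n$ is large.

From now on $g$, $\theta_\ell$ and $\mathcal P$ refer to $h^{(n)}$. Differentiating \eqref{eq:delay} gives
\[
g_\ell'(t)=(h_\ell^{(n)})'(t)+\sum_{m\in\A}\big(K_{\ell m}+O(\eta)\big)\,g_m'(\theta_m^{-1}t).
\]
Iterate this identity along all backward paths. For $t<0$, no path of positive length starts in pipe $j$ at a time of $\mathcal E$. For $t=\theta_\pi(t_0)\le T$ with $t_0\in\mathcal E$, exactly one does, by \eqref{eq:E}. Each remaining path contributes $O(\eps)$. With $m_n=\eta\int\varphi(t)|\cos nt|\dd t$, we obtain, as $n\to\infty$,
\[
\|g'\|_{L^1(-L,0)}\le m_n+C\eps+o(1)
\]
and
\[
|g_\ell'(\theta_\pi t_0)|\ge\big(|K_{\pi,\ell}|-C\eta\big)\,\eta\,\varphi(t_0)|\cos nt_0|-C\eps-o(1).
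\]
Integrate the second inequality over the disjoint sets $\theta_\pi(\mathcal E)\cap(\theta_\ell^{-1}T,T]$. Using $\theta_\pi'=1+O(\eta)$ and \eqref{eq:paths}, we get
\[
\sum_{\ell\in\A}\int_{\theta_\ell^{-1}T}^T|g_\ell'|\dd t\ge\big(c_1e^{-\mu_*T}-C\eta\big)m_n-C\eps-o(1).
\]
Finally, $m_n\to\frac2\pi\eta\int\varphi\ge\eta|\mathcal E|/\pi$, which is bounded below independently of $\eps$. Choose first $\eta$ small, then $\eps$ small compared with $\eta$, and then $n$ large. By \eqref{eq:TVg}, Theorem \ref{th:lower} follows with $c_*=c_0^2c_1/4$. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:end}

We need to know that no other small entropy solution starts from the data of Theorem \ref{th:lower}. We use the relative entropy method \cite[Chapter 5]{Dafermos}, with a different entropy for each end of the pipes.

\begin{lemma}\label{lm:ws}
For every $k$ there is $\delta>0$ with the following property. Let $u$ be an entropy solution and $\tilde u$ a smooth solution of \eqref{eq:p}--\eqref{eq:feedback} on $[0,T]$. If both stay within $\delta$ of $\bar u$ in $BV$ and $u(0)=\tilde u(0)$, then $u=\tilde u$.
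\end{lemma}

\begin{proof}
If $\phi''=p'\phi/\rho^2$, then $\eta=e^{q/\rho}\phi(\rho)$ is an entropy of \eqref{eq:p}. Its Hessian is diagonal in the basis $(1,\lambda_1),(1,\lambda_2)$, with entries
\[
2e^{q/\rho}\Big(\frac{c^2\phi}{\rho^2}\mp c\Big(\frac{\phi'}\rho-\frac\phi{\rho^2}\Big)\Big).
\]
By the choice of $\phi(\bar\rho_\ell)$ and $\phi'(\bar\rho_\ell)$, these can be any two positive numbers at $\bar u_\ell$.

By \eqref{eq:p}, $u$ has bounded variation in $(t,x)$, so its production of any entropy is concentrated on its jumps. Small jumps that dissipate $E$ are Lax shocks, and small Lax shocks dissipate any given strictly convex entropy \cite[Chapter 8]{Dafermos}. Hence the relative entropy $\hat\eta$ of $u$ with respect to $\tilde u$ and its flux $\hat\psi$ satisfy
\[
\partial_t\hat\eta+\partial_x\hat\psi\le C|u-\tilde u|^2 .
\]
With $\Delta r=r-\tilde r$ and $\Delta s=s-\tilde s$, we have
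\[
\hat\psi=a_2(\Delta r)^2-a_1(\Delta s)^2+O\big(\delta|u-\tilde u|^2\big),
\]
where $a_1,a_2>0$ are at our disposal.

By \eqref{eq:bc}, $|\Delta r|\le C|\Delta s|$ at $x=0$ and $|\Delta s|\le C|\Delta r|$ at $x=1$. Choose entropies $\eta^0$ with $a_1\gg a_2$ and $\eta^1$ with $a_2\gg a_1$. For small $\delta$ we then have $\sum_\ell\hat\psi^0_\ell\le0$ at $x=0$ and $\sum_\ell\hat\psi^1_\ell\ge0$ at $x=1$. The quantity
\[
\mathcal H(t)=\sum_\ell\int_0^1\big((1-x)\hat\eta^0_\ell+x\,\hat\eta^1_\ell\big)\dd x
\]
is equivalent to $\|u-\tilde u\|_{L^2}^2$ and satisfies $\mathcal H'\le C\mathcal H$. Gronwall's lemma gives $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $0<\mu\le\mu_*$, Theorem \ref{th:upper} shows that $k$ stabilizes $\bar u$ at rate $\mu$.

Conversely, suppose that it does and that $\mu_*<+\infty$. Given $T\ge L$, take a solution from Theorem \ref{th:lower} with $\delta$ small. By Lemma \ref{lm:ws}, it coincides on $[0,T]$ with the solution of Definition \ref{def:stab} that has the same datum. Hence $c_*e^{-\mu_*T}\le Ce^{-\mu T}$, with $c_*$ and $C$ independent of $T$. Letting $T\to\infty$ gives $\mu\le\mu_*$.

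It remains to identify $\spr|K|<1$ with \eqref{eq:explicit}. We may assume $k\ne0$. We have $|K_{\ell m}|=(w_m-\delta_{\ell m}\hat w_m)\kappa_m$. Moreover, $\spr|K|<1$ if and only if $|K|\xi<\xi$ for some positive vector $\xi$, that is,
\[
\sum_mw_m\kappa_m\xi_m<(1+\hat w_\ell\kappa_\ell)\,\xi_\ell\qquad\text{for all }\ell .
\]
If such a $\xi$ exists, then $1+\hat w_\ell\kappa_\ell>0$. Multiplying by $w_\ell\kappa_\ell/(1+\hat w_\ell\kappa_\ell)$ and summing gives \eqref{eq:explicit}. If \eqref{eq:explicit} holds, take $\xi_\ell=1/(1+\hat w_\ell\kappa_\ell)$.
\end{proof}

\end{document}
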